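\documentclass[aps,prb,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\supp}{\mathop{\rm supp}\nolimits}

\begin{document}

\title{Einstein-Cartan space-times as continuum limits of defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The analogy between the Einstein-Cartan theory and the theory of defects is turned into an exact statement in four dimensions, with no linear approximation. Every compact region of a space-time with curvature and torsion is shown to be a limit, in both metric and connection, of space-times that are Minkowskian outside thin timelike tubes. The limits that can be reached with a vanishing violation of the null energy condition are then determined. They are exactly those whose canonical energy-momentum tensor is symmetric and obeys $\rho\geq|p_1|+|p_2|+|p_3|$ in every frame. The Weyl tensor is unrestricted, and every vacuum solution is a limit of defects whose energy-momentum and spin tend to zero uniformly. The same problem is solved in general relativity, where the only vacuum space-times that can be reached are flat.
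\end{abstract}

\maketitle

\section{Introduction}
In the Einstein-Cartan theory (ECT), the curvature of space-time is tied to energy-momentum and its torsion to spin.\cite{hehl} In a solid, the same two tensors measure the densities of disclinations and dislocations.\cite{kleinert,katanaev} Ruggiero and Tartaglia\cite{rt} compared the two theories and concluded that an Einstein-Cartan space-time may be regarded as a defect state of a four-dimensional continuum. Their comparison with actual defects, like Kleinert's,\cite{kleinert} is made in the linear approximation. Beyond it, the defect densities are defined by the curvature and torsion themselves, and the correspondence is offered as a formal analogy.

Taken literally, the conclusion raises two questions. Can a given space-time be obtained from flat space-time by introducing many thin defects that move slower than light? And can this be done without negative energy?

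Partial answers are known. Kupferman and Maor\cite{km} obtained two-dimensional surfaces with torsion and zero curvature as limits of edge dislocations, and dislocation densities have been approximated by isolated dislocations in the sense of currents.\cite{olami,fortuna} Maor\cite{maor} reviews the status of the problem. For Riemannian manifolds without torsion, the curvature of piecewise flat approximations was studied by Cheeger, M\"uller and Schrader,\cite{cms} and Petrunin\cite{petrunin} found the restriction imposed by positive deficit angles. There are also discrete theories with torsion.\cite{regge} In space-time, Puntigam and Soleng\cite{ps} constructed the ten straight Volterra defects, and 't~Hooft\cite{thooft} proposed to build gravity from moving conical strings. Van de Meent\cite{meent} derived the linearized limit of this model and, using strings of both signs, exact plane waves. He left open whether all solutions can be approximated when spacelike defects are forbidden.\cite{thesis}

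We answer both questions for defects with a smooth core. The answer to the first is always yes (Theorem~\ref{th:all}). The answer to the second, with an energy violation that vanishes in the limit, is yes precisely when the canonical energy-momentum tensor $\Psi_{ab}$ is symmetric and
\begin{equation}
\Psi_{00}\geq|\Psi_{11}|+|\Psi_{22}|+|\Psi_{33}| \label{eq:main}
\end{equation}
in every orthonormal frame (Theorem~\ref{th:ect}). If torsion is forbidden in the cores, the exact condition is much stronger and excludes every curved vacuum (Theorem~\ref{th:gr}).

We define defect states and their limits in Sec.~\ref{sec:def}. In Sec.~\ref{sec:geo} we find which geometries can be made from a given stock of defects, and in Sec.~\ref{sec:ect} we compute the sources of a single defect. The theorems follow in Sec.~\ref{sec:comp}, where we also discuss cosmic strings. Two of the proofs are completed in the appendices.

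\section{Defects in a space-time continuum}\label{sec:def}
By a \textit{geometry} on a four-dimensional manifold $M$ we mean a smooth tetrad $e^a$ together with a smooth Lorentz connection $\omega^a{}_b$.\cite{foot1} The metric is $g=\eta_{ab}e^ae^b$, the curvature is $R=d\omega+\omega\wedge\omega$, and the torsion is $S=de+\omega\wedge e$. We collect these forms into a Poincar\'e connection and its field strength,
\begin{equation}
A=\begin{pmatrix}\omega&e\\0&0\end{pmatrix},\qquad
F=dA+A\wedge A=\begin{pmatrix}R&S\\0&0\end{pmatrix}. \label{eq:AF}
\end{equation}
They obey the Bianchi identity
\begin{equation}
dF=F\wedge A-A\wedge F. \label{eq:bianchi}
\end{equation}
The tetrad components $(R_{abcd},S^a{}_{cd})$ at a point form a vector $\hat F$ in a space $V$ of dimension $36+24=60$, which we give the Euclidean norm. We fix a geometry $A$ and an open region $\Omega$ with compact closure $\bar\Omega$. Distances, norms of forms and the volume element $dV$ refer to the fixed positive metric $\sum_a(e^a)^2$.

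Where $F=0$ we can write locally $A=P^{-1}dP$, with $P$ made of a Lorentz matrix $\Lambda$ and a translation $y$. Then $g=\eta_{ab}dy^ady^b$, so the medium is locally undeformed. After a circuit around a region where $F\neq0$, the coordinates $y^a$ come back changed by a Poincar\'e transformation. Its two parts are the Frank matrix and the Burgers vector of a Volterra defect,\cite{ps} and the region is the \textit{core} of the defect.

An \textit{elementary defect} is an element of $V$ of the form
\begin{equation}
X=\Xi\otimes B:\qquad R_{abcd}=\xi_{ab}B_{cd},\quad S^a{}_{cd}=b^aB_{cd},\quad B=\alpha\wedge\beta\neq0. \label{eq:elem}
\end{equation}
Here $\Xi=(\xi,b)$ belongs to the Poincar\'e algebra, and the plane annihilated by the covectors $\alpha$ and $\beta$ is tangent to the world-sheet. We call $X$ timelike or null if this plane is timelike or null, that is, if $B_{ab}B^{ab}>0$ or $B_{ab}B^{ab}=0$. We write $\mathcal D$ for the set of elementary defects of these two kinds. Three types will matter: \textit{dislocations} ($\xi=0$), \textit{wedge disclinations} ($b=0$, $\xi=\mu B$), and \textit{boost disclinations} ($b=0$, $\xi=\nu B^*$), where $B^*$ is the Hodge dual of $B$. The Frank matrix of a timelike boost disclination is a boost along the string itself.

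Next we say when a core is thin. A compact set $Z$ is $(r,\ell)$-\textit{thin} if through each $p\in Z$ there is a timelike or null two-plane such that, in normal coordinates at $p$, all points of $Z$ within distance $\ell$ of $p$ lie within distance $r$ of the plane. Using a fixed chart instead of normal coordinates replaces $r$ by $C(r+\ell^2)$ and $\ell$ by $\ell/C$. Covering $Z$ by balls of radius $\ell$ shows that its volume in $\Omega$ is $O(r^2/\ell^2)$.

The basic example is an \textit{array} of spacing $h$ and radius $\lambda h$,
\begin{equation}
Z=\{x\in Q:\ \dist\big((u(x),v(x)),h\mathbb Z^2\big)\leq\lambda h\}. \label{eq:array}
\end{equation}
Here $u$ and $v$ are linear functions in a chart, with differentials orthonormal in the Euclidean metric of the chart, and $Q$ is a compact set on which their common level surfaces are timelike. For $\lambda\leq1/4$ and small $h$, an array is $(C\lambda h,h/C)$-thin, with $C$ fixed by the chart.

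A sequence of geometries $A_n$ is a \textit{defect approximation} of $A$ in $\Omega$ if:
\begin{enumerate}
\item[(a)] $e_n\to e$ and $\omega_n\to\omega$ uniformly on $\Omega$;
\item[(b)] the total defect content $\int_\Omega|F_n|\,dV$ is bounded;
\item[(c)] in $\Omega$, $F_n$ vanishes outside sets $Z^1_n,\dots,Z^N_n$, where $N$ does not depend on $n$, and $Z_n^j$ is $(r_n^j,\ell_n^j)$-thin with $\ell_n^j\to0$ and $r_n^j/\ell_n^j\to0$.
\end{enumerate}
Each $Z^j_n$ is a whole family of defects. Different families may cross or join, and may have very different spacings. We call the approximation \textit{timelike} if each family is a disjoint union of arrays that are timelike for both $g$ and $g_n$.

The volume of the cores tends to zero by (c). By (a), parallel transport along any curve converges, and Eq.~(\ref{eq:AF}) gives $F_n\to F$ as distributions. Thus $R$ and $S$ are the mean densities of the disclinations and dislocations of $A_n$.

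\section{Geometry of the continuum limit}\label{sec:geo}
Suppose that only certain elementary defects are available. We shall see that the resulting restriction on the limit is purely algebraic. For a set $\mathcal K\subset V$, let $\mathcal K^+$ be the set of finite sums of its elements.

\begin{proposition}\label{pr:build}
Let $\mathcal K$ be a set of timelike elementary defects that is closed under multiplication by nonnegative numbers. Suppose there is a constant $C_0$ such that, at each point of $\bar\Omega$, $\hat F$ is a limit of sums $\sum X_i$ with $X_i\in\mathcal K$ and $\sum|X_i|\leq C_0$. Then $A$ has a timelike defect approximation with
\begin{equation}
\sup_\Omega\dist(\hat F_n,\mathcal K^+)\to0. \label{eq:build}
\end{equation}
If $S=0$ and $\mathcal K$ consists of wedge disclinations, we can also require $S_n=0$.
\end{proposition}

The proof has three steps. We decompose $F$, concentrate each term into an array by a rapid oscillation, and sweep the small remainder onto a finer network.\cite{foot2} The changes needed to keep $S_n=0$ are given in Appendix~\ref{app:a}.

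Cover $\bar\Omega$ by charts $U_1,\dots,U_m$ in which \textit{all four} coordinate directions are timelike. This is possible because the timelike vectors form an open set. We take the charts to extend beyond their compact closures, and choose smooth $\zeta_j\geq0$, compactly supported in $U_j$, with sum $1$ on $\bar\Omega$. Fix $\lambda\leq1/12$ and $\delta<1$. Constants $C$ depend only on $A$, $C_0$ and the charts, while $C_\lambda$ may also depend on $\lambda$. The constants in $O(\cdot)$ may depend on all earlier choices.

\textit{Decomposition.} At $x\in\bar\Omega\cap\supp\zeta_j$, choose a sum $\sum X_i$ at distance less than $\delta$ from $\hat F(x)$. By Carath\'eodory's theorem for cones, applied to the vectors $(X_i,|X_i|)$, 61 terms suffice. Each term is the value at $x$ of a form $\Xi\,du\wedge dv$, with $\Xi$ constant and $u,v$ as in Eq.~(\ref{eq:array}). In some neighborhood of $x$ the level surfaces remain timelike, each term remains within $\delta$ of $\mathcal K$, and the sum remains within $\delta$ of $F$.

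Now take a grid of slightly overlapping closed cubes in $U_j$, so fine that each cube meeting $\bar\Omega\cap\supp\zeta_j$ lies in one of these neighborhoods. The cubes fall into 16 classes of mutually disjoint cubes. Multiplying $\zeta_j$ by a partition of unity for the grid, we obtain on $\bar\Omega$
\begin{equation}
F=\sum_i f_i\,\Xi_i\,du_i\wedge dv_i+E,\qquad |E|\leq\delta,\qquad \sum_if_i(1+|\Xi_i|)\leq C. \label{eq:dec}
\end{equation}
The sum is finite, and $f_i\geq0$ is supported in the interior of a cube $Q_i$. However small $\delta$ is, the terms fall into at most $61\cdot16\,m$ classes, within each of which the cubes are disjoint.

\textit{Concentration.} Let $\varphi\geq0$ be a smooth $\mathbb Z^2$-periodic function on the plane, with mean $1$, supported within distance $\lambda$ of $\mathbb Z^2$. Let $\psi$ be a periodic solution of $\nabla^2\psi=\varphi-1$. Define
\begin{equation}
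A'=A+\varepsilon\sum_if_i\,\Xi_i\,\sigma_i,\qquad
\sigma_i=(\partial_1\psi)_i\,dv_i-(\partial_2\psi)_i\,du_i, \label{eq:osc}
\end{equation}
where the subscript $i$ on a periodic function means evaluation at $(u_i/\varepsilon,v_i/\varepsilon)$. We have $\varepsilon\,d\sigma_i=(\varphi_i-1)\,du_i\wedge dv_i$. The terms of $F'$ that contain $df_i$, and the new nonlinear terms, are $O(\varepsilon)$. Hence on $\bar\Omega$
\begin{equation}
F'=\sum_if_i\,\varphi_i\,\Xi_i\,du_i\wedge dv_i+E+O(\varepsilon). \label{eq:conc}
\end{equation}
For small $\varepsilon$ it follows that $|F'|\leq C_\lambda$ and $\dist(\hat F',\mathcal K^+)\leq C_\lambda\delta$. Also $\int_\Omega|F'|\,dV\leq C$, because $\varphi_i\to1$ weakly as $\varepsilon\to0$.

Let $Z$ be the union of the arrays defined by $(Q_i,u_i,v_i)$, with spacing $\varepsilon$ and radius $2\lambda\varepsilon$. Let $Y$ be the compact set obtained by removing the interior of $Z$ from $\bar\Omega$. The sum in Eq.~(\ref{eq:conc}) vanishes on $Y$, so $|F'|<2\delta$ on an open neighborhood $W$ of $Y$.

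\textit{Sweeping.} We must still make the geometry exactly flat between the defects. Let $A'$ be any geometry with $|F'|<\delta'$ on $W$. Let $U$ be one of our charts, and let $\chi$ be smooth, with $0\leq\chi\leq1$ and compact support in $U\cap W$. Choose a smooth function $s$ of period $1$ such that $s'(t)=-1$ whenever $\dist(t,\mathbb Z)\geq\lambda$. For small $h$ we introduce the displacement
\begin{equation}
w^\mu(x)=h\,\chi(x)\,s(x^\mu/h),\qquad H_\tau(x)=x+\tau w(x),\qquad0\leq\tau\leq1. \label{eq:disp}
\end{equation}
Let $P_\tau(x)$ be the Poincar\'e transport along this segment, defined by $\partial_\tau P_\tau=-A'_{H_\tau(x)}(w(x))P_\tau$ and $P_0=1$. Put
\begin{equation}
A_\tau=P_\tau^{-1}(H_\tau^*A')P_\tau+P_\tau^{-1}dP_\tau.
\end{equation}
This is the pull-back of $A'$ to $U\times[0,1]$, written in the gauge where its $\tau$ component vanishes. The components of its field strength with and without $d\tau$ therefore give
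\begin{equation}
\partial_\tau A_\tau=P_\tau^{-1}F'_{H_\tau}(w,dH_\tau\,\cdot\,)P_\tau,\qquad
F_\tau=P_\tau^{-1}(H_\tau^*F')P_\tau. \label{eq:sweep}
\end{equation}
For small $h$, the connection $A''=A_{\tau=1}$ has the following properties.
\begin{enumerate}
\item[(i)] $A''=A'$ outside $\supp\chi$, and $A''-A'=O(h)$. In particular, $e''$ is a tetrad.
\item[(ii)] $|F''|<C_\lambda\delta'$ on $W$.
\item[(iii)] The support of $F''$ lies within distance $O(h)$ of that of $F'$.
\item[(iv)] $F''=0$ on the open set of points near which $\chi=1$ and at which at most one coordinate satisfies $\dist(x^\mu,h\mathbb Z)\leq\lambda h$.
\end{enumerate}
Properties (i)--(iii) follow from Eq.~(\ref{eq:sweep}), since $w=O(h)$, $P_\tau=1+O(h)$, $|dH_\tau|\leq C_\lambda$ and $H_1(W)\subset W$. At the points named in (iv), $dH_1$ is diagonal with entries $1+s'(x^\mu/h)$. At most one entry is nonzero, so the pull-back of any two-form vanishes.

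The map $H_1$ plays the part of Kleinert's singular coordinate transformation. By itself it would collapse the tetrad, and the transport $P_1$ restores it.

We now sweep once in each chart, with spacings $h_1\gg h_2\gg\dots\gg h_m$, taking $\chi=1$ near $Y_j=Y\cap\supp\zeta_j$ at the $j$th step. Consider the compact set of points of $Y_j$ at which at most one coordinate is closer than $2\lambda h_j$ to $h_j\mathbb Z$. By (iv), after the $j$th step this set is at a positive distance from the support of the field strength. By (iii), it stays so if the later spacings are small enough. The rest of $Y_j$ is covered by six arrays of radius $3\lambda h_j$, one for each pair of coordinates. They are timelike because the coordinate directions are.

In $\Omega$, the final field strength is thus supported in $Z$ and in these $6m$ arrays. Each class of arrays in $Z$ is a single thin set once $\varepsilon$ is much smaller than the gaps between its cubes, so we have $N\leq982\,m$ families. Outside $W$ nothing has changed, and inside $W$ the field strength is at most $C_\lambda\delta$ by (ii). To conclude, let $\lambda\to0$. For each $\lambda$ choose $\delta$ with $C_\lambda\delta\leq\lambda$, and then choose $\varepsilon,h_1,\dots,h_m$ in this order. These last choices bring the new geometry as close to $A$ as we wish, while its field strength stays below $C_\lambda$. Hence the arrays are also timelike for the new metric, and Eq.~(\ref{eq:build}) holds for the components in the new tetrad. This proves (a)--(c) and the proposition.

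There is a converse, in which the cores need not be arranged in arrays.

\begin{proposition}\label{pr:limit}
Let $\mathcal Q\subset V$ be a closed convex cone. If $A$ has a defect approximation with $\int_\Omega\dist(\hat F_n,\mathcal Q)\,dV\to0$, then at each point of $\Omega$, $\hat F$ lies in the closure of $(\mathcal Q\cap\mathcal D)^+$.
\end{proposition}

We do not assume that $F_n$ has the form (\ref{eq:elem}) inside the cores. The Bianchi identity forces this form on its averages over short pieces of a thin core, as we prove in Appendix~\ref{app:b}.

\section{The Einstein-Cartan sources of a defect}\label{sec:ect}
Let $R_{bd}=\eta^{ac}R_{abcd}$, and let $G_{ab}$ be the corresponding Einstein tensor, which need not be symmetric. The first field equation of ECT is\cite{hehl,rt}
\begin{equation}
G_{ab}=\kappa\Psi_{ab}. \label{eq:field}
\end{equation}
The second expresses the spin density $\Sigma$ as an invertible linear function of the torsion. Each member of a defect approximation is therefore an exact solution, with smooth sources $\Psi_n$ and $\Sigma_n$ confined to the cores.

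The null energy condition requires $\Psi_{ab}k^ak^b\geq0$, or equivalently $R_{ab}k^ak^b\geq0$, for all null $k$. Let us see what it demands of an elementary defect.\cite{foot3} With $\alpha'_b=\alpha^a\xi_{ab}$ and $\beta'_b=\beta^a\xi_{ab}$, Eq.~(\ref{eq:elem}) gives
\begin{equation}
R_{bd}=\alpha'_b\beta_d-\beta'_b\alpha_d,\qquad
\alpha'\cdot\alpha=\beta'\cdot\beta=0,\qquad\alpha'\cdot\beta=-\beta'\cdot\alpha\equiv\mu. \label{eq:ric}
\end{equation}

For a timelike defect we can choose a frame with $\alpha=e^2$ and $\beta=e^3$. Take a null vector whose transverse part $(k^2,k^3)$ has unit length. Its part $k_\parallel$ along the world-sheet is then an arbitrary unit timelike vector, and
\begin{equation}
R_{bd}k^bk^d=\mu+(\alpha'\cdot k_\parallel)k^3-(\beta'\cdot k_\parallel)k^2 .
\end{equation}
A nonzero linear function of $k_\parallel$ is unbounded on the unit hyperbola, and the transverse direction is arbitrary. Thus the energy condition holds only if $\alpha'$ and $\beta'$ have no part along the world-sheet and $\mu\geq0$. This means that
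\begin{equation}
\xi=\mu B+\nu B^*,\qquad G=\mu\,(e^0e^0-e^1e^1),\qquad\mu\geq0, \label{eq:string}
\end{equation}
with $\nu$ and $b$ free. The wedge part has the energy-momentum of a cosmic string. Boost disclinations and dislocations have $G=0$.

For a null defect we take $\alpha$ null and $\beta$ a unit vector orthogonal to it. We complete a null frame with a null vector $\bar\alpha$, where $\alpha\cdot\bar\alpha=-1$, and a unit vector $\bar\beta$. For the null vectors $k=\alpha+y\beta+z\bar\beta+\frac12(y^2+z^2)\bar\alpha$, Eq.~(\ref{eq:ric}) gives
\begin{equation}
\begin{split}
R_{bd}k^bk^d={}&\tfrac12\mu(y^2-z^2)+(\alpha'\cdot\bar\beta)\,yz\\
&+\tfrac12(y^2+z^2)\big[(\alpha'\cdot\bar\alpha)y+(\beta'\cdot\bar\beta)z\big]+\tfrac14(y^2+z^2)^2\,\beta'\cdot\bar\alpha .
\end{split}
\end{equation}
Suppose this is nonnegative. The quadratic part is traceless, so it must vanish. The cubic part is odd, so it must vanish too. Hence $\alpha'=0$ and $\beta'=-c\,\alpha$ with $c\geq0$, and $G_{ab}=c\,\alpha_a\alpha_b$.

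In both cases $G_{ab}$ belongs to the cone
\begin{equation}
\mathcal C=\{\mbox{finite sums of }k^+_{(a}k^-_{b)},\ k^\pm\mbox{ future null or zero}\},
\end{equation}
which is familiar from the theory of string fluids.\cite{fluid} This cone is closed, because its generators with $00$ component equal to $1$ form a compact set. Its elements obey the dominant energy condition.

\textit{A symmetric tensor $\Psi$ belongs to $\mathcal C$ if and only if it obeys Eq.~(\ref{eq:main}) in every orthonormal frame.} The generators obey the inequality by Cauchy-Schwarz, and sums preserve it. For the converse, note that $e^0e^0\pm e^ie^i$ belongs to $\mathcal C$ for each $i$, as we see by using the null covectors $e^0\pm e^i$. Since $\mathcal C$ is closed, we may first add to $\Psi$ a small positive multiple of $e^0e^0$. Then $\Psi_{ab}u^au^b$ tends to infinity on the unit hyperboloid, and a point of minimum is a timelike eigenvector. So in some frame $\Psi={\rm diag}(\rho,p_1,p_2,p_3)$ with $\rho\geq\sum|p_i|$. This is a nonnegative combination of the six tensors $e^0e^0\pm e^ie^i$ of that frame.

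We need two more algebraic facts. First, \textit{the timelike wedge disclinations span the 20-dimensional space of tensors with the symmetries of a Riemann tensor.} Indeed, let $J$ be such a tensor, orthogonal to all of them. The polynomial $J(\alpha,\beta,\alpha,\beta)$ vanishes on an open set of pairs $(\alpha,\beta)$. It therefore vanishes identically, and polarization gives $J=0$.

Second, \textit{the timelike boost disclinations span all curvature tensors with $G_{ab}=0$.} They are obtained from the wedges by taking the dual of the first pair of indices, so their span has dimension 20. On the other hand, for an arbitrary tensor $t_{ab}$, the curvature
\begin{equation}
R_{abcd}=\eta_{ac}t_{bd}+\eta_{bd}t_{ac}-\eta_{ad}t_{bc}-\eta_{bc}t_{ad} \label{eq:onto}
\end{equation}
has $R_{bd}=2t_{bd}+\eta_{bd}t^c{}_c$. Every Einstein tensor is thus attained, and the kernel has dimension $36-16=20$. The two spaces coincide. Timelike dislocations, in turn, span all torsion tensors, since their forms $B$ span all two-forms.

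\section{Comparison of defect states and Einstein-Cartan space-times}\label{sec:comp}
We can now answer the first question of the introduction. The timelike elementary defects span $V$, and the timelike wedges span the Riemann tensors. Expanding $\hat F$ in a fixed basis of such defects gives coefficients bounded on $\bar\Omega$. Proposition~\ref{pr:build}, with strengths of both signs allowed, then yields the following.

\begin{theorem}\label{th:all}
Every geometry has a timelike defect approximation in $\Omega$. If its torsion vanishes, the approximation can be chosen without torsion.
\end{theorem}

For the second question we measure the violation of the null energy condition by
\begin{equation}
\mathcal N=\max\big\{0,\ \max_k(-\Psi_{ab}k^ak^b)\big\},
\end{equation}
where $k$ runs over the null vectors with $k^0=1$. We call a defect approximation \textit{admissible} if $\int_\Omega\mathcal N_n\,dV\to0$.

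\begin{theorem}\label{th:ect}
For an Einstein-Cartan space-time, the following statements are equivalent.
\begin{enumerate}
\item It has an admissible defect approximation in $\Omega$.
\item At each point of $\Omega$, $\Psi_{ab}$ is symmetric and obeys Eq.~(\ref{eq:main}) in every orthonormal frame.
\item It has a timelike defect approximation with $\sup_\Omega\dist(\Psi_n,\mathcal C)\to0$.
\end{enumerate}
If these hold and $\Sigma=0$, we can also require $\Sigma_n\to0$ uniformly. For a vacuum solution, we can require that both $\Psi_n$ and $\Sigma_n$ tend to zero uniformly.
\end{theorem}

To prove that 1 implies 2, let $\mathcal Q$ be the closed convex cone of elements of $V$ that obey the null energy condition. Any element of $V$ is brought into $\mathcal Q$ by adding $\mathcal N$ times a fixed tensor (\ref{eq:onto}) with $\Psi=e^0e^0$. Hence $\dist(\hat F_n,\mathcal Q)\leq C\mathcal N_n$, and Proposition~\ref{pr:limit} applies. By Sec.~\ref{sec:ect}, the Einstein tensors of $\mathcal Q\cap\mathcal D$ lie in the closed convex cone $\mathcal C$. So $\Psi\in\mathcal C$, which is statement 2.

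To prove that 2 implies 3, let $\mathcal K$ consist of the timelike wedges with $\mu\geq0$, the timelike boost disclinations and the timelike dislocations. For the wedge $R_{abcd}=B_{ab}B_{cd}$ we have
\begin{equation}
G_{00}=B_{12}^2+B_{13}^2+B_{23}^2\geq B_{01}^2+B_{02}^2+B_{03}^2, \label{eq:G00}
\end{equation}
so its norm is at most $CG_{00}$. By Eq.~(\ref{eq:string}), each generator of $\mathcal C$ with $k^+$ and $k^-$ not parallel is the Einstein tensor of such a wedge, and the other generators are limits of these. By continuity $\Psi\in\mathcal C$ on $\bar\Omega$. At each point, therefore, some limit $X$ of sums of positive timelike wedges, of total norm at most $C$, has Einstein tensor $\kappa\Psi$. The difference $\hat F-X$ is bounded and has zero Einstein tensor. It can be expanded, with bounded coefficients, in a fixed basis of boost disclinations and dislocations. Proposition~\ref{pr:build} now gives 3. If $\Sigma=0$ we omit the dislocations from $\mathcal K$, and in vacuum we omit the wedges as well, so the last assertions follow from Eq.~(\ref{eq:build}).

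Finally, 3 implies 1 because $\mathcal N_n\leq C\dist(\Psi_n,\mathcal C)$. This completes the proof.

The criterion is easy to apply. A perfect fluid qualifies exactly when $|p|\leq\rho/3$, which includes dust and radiation. A cosmological constant, counted as a source, does not qualify. Nor does a Coulomb field, for which $\sum|p_i|=3\rho$, although it obeys all the usual energy conditions. Every compact region of a vacuum solution does qualify, including regions of the Kerr space-time and gravitational waves of any shape.

Weyl curvature is usually pictured as a balance of wedges of opposite signs.\cite{petti,meent} It is instructive to see what replaces them here. Write $e^{ab}=e^a\wedge e^b$. A boost disclination along the first axis, moving along the second with velocity $v$, is proportional to $(e^{01}+ve^{12})\otimes(e^{23}-ve^{03})$. Two of them, with opposite velocities and opposite boosts, add up to a multiple of
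\begin{equation}
e^{12}\otimes e^{23}-e^{01}\otimes e^{03}.
\end{equation}
Adding the same pair with the first and third axes exchanged gives a purely electric Weyl tensor with eigenvalues $(1,0,-1)$. The Schwarzschild curvature, with eigenvalues proportional to $(-2,1,1)$, is a sum of two such tensors.

\subsection{Cosmic strings in general relativity}
Without torsion, the curvature is symmetric under exchange of its two pairs of indices. This rules out boost disclinations and changes the answer.

\begin{theorem}\label{th:gr}
A space-time without torsion has an admissible defect approximation without torsion in $\Omega$ if and only if, at each point of $\Omega$, its Riemann tensor is a finite sum
\begin{equation}
R_{abcd}=\sum_iB^{(i)}_{ab}B^{(i)}_{cd},\qquad B^{(i)}\wedge B^{(i)}=0,\qquad B^{(i)}_{ab}B^{(i)ab}\geq0. \label{eq:squares}
\end{equation}
The approximation can then be chosen timelike, with $\mathcal N_n\to0$ uniformly. Moreover, Eq.~(\ref{eq:squares}) implies that in every orthonormal frame each component satisfies
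\begin{equation}
|R_{abcd}|\leq\kappa\Psi_{00}. \label{eq:tidal}
\end{equation}
In particular, a vacuum solution has such an approximation only if it is flat in $\Omega$.
\end{theorem}

For the proof, let $\mathcal Q$ consist of the elements of $V$ that have zero torsion and the Riemann symmetries, and obey the null energy condition. The fixed tensor used above has these symmetries, so Proposition~\ref{pr:limit} applies again. An element of $\mathcal Q\cap\mathcal D$ has $b=0$, and the pair symmetry makes $\xi$ a multiple of $B$. The multiple is nonnegative, because $B\otimes B$ has a nonzero Einstein tensor in $\mathcal C$ in both the timelike and the null case. By Eq.~(\ref{eq:G00}), the tensors $B\otimes B$ with $G_{00}=1$ form a compact set. The sums (\ref{eq:squares}) therefore form a closed cone, and the condition is necessary.

Conversely, Eq.~(\ref{eq:G00}) bounds the total norm of a sum (\ref{eq:squares}), and null terms are limits of timelike ones. The last part of Proposition~\ref{pr:build}, applied to the positive timelike wedges, gives the approximation. Equation~(\ref{eq:G00}) also gives $|B_{ab}B_{cd}|\leq G_{00}$ for each term, and summing proves Eq.~(\ref{eq:tidal}).

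Condition (\ref{eq:squares}) is a Lorentzian counterpart of Petrunin's nonnegative cosectional curvature.\cite{petrunin} By Eq.~(\ref{eq:tidal}), a network of positive strings with flat surroundings cannot produce tidal forces larger than its own local energy density. In ECT an arbitrarily small spin density removes this restriction.

\section{Summary}
We have shown that an Einstein-Cartan space-time is a defect state in a literal sense. On every compact region, its metric and connection are limits of exact solutions that are flat outside thin timelike cores. If the violation of the null energy condition must disappear in the limit, the space-times obtained are exactly those with a symmetric energy-momentum tensor obeying Eq.~(\ref{eq:main}). Wedge disclinations carry their energy-momentum, dislocations carry their spin, and boost disclinations carry the remaining curvature. Without torsion, the exact condition is Eq.~(\ref{eq:squares}).

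The scope of these statements should be kept in mind. The cores have a finite thickness, and their sources are read off from the field equations, with no matter Lagrangian specified. The energy condition is attained in the limit, and we have not shown that it can hold exactly at each stage. It is imposed on the canonical tensor $\Psi$. The effective tensor of ECT,\cite{hehl} which is also used for this purpose, contains derivatives of the spin and is not controlled by Theorem~\ref{th:ect}. Finally, the defects may have arbitrary strengths, as is appropriate for a continuum. In a crystal, the discreteness of the Frank angles prevents a limit with smooth nonzero curvature.\cite{maor}

\appendix
\section{The construction without torsion}\label{app:a}
We prove the last assertion of Proposition~\ref{pr:build}. We may take $\omega$ to be the Levi-Civita connection on all of $M$. We carry out the decomposition as before, with the tensors $\mu_iB_i\otimes B_i$ in place of $\Xi_i\,du_i\wedge dv_i$, where $\mu_i$ is constant and $B_i=du_i\wedge dv_i$.

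In the concentration step we replace Eq.~(\ref{eq:osc}) by
\begin{equation}
g'=g-2\varepsilon^2\sum_if_i\,\mu_i\,\psi_i\,(du_i^2+dv_i^2).
\end{equation}
We use the tetrad $e'=e\,(g^{-1}g')^{1/2}$ and its Levi-Civita connection. The difference $g'-g$ and its first derivatives are $O(\varepsilon)$, so $A'-A=O(\varepsilon)$. In coordinates,
\begin{equation}
R_{\mu\nu\rho\sigma}=\tfrac12\big(\partial_\nu\partial_\rho g_{\mu\sigma}+\partial_\mu\partial_\sigma g_{\nu\rho}-\partial_\mu\partial_\rho g_{\nu\sigma}-\partial_\nu\partial_\sigma g_{\mu\rho}\big)+\dots,
\end{equation}
where the omitted terms depend only on $g$ and $\partial g$. Acting on $q(u,v)(du^2+dv^2)$, the displayed operator gives $-\frac12(\nabla^2q)\,B\otimes B$. Hence
\begin{equation}
R'=R+\sum_if_i\,\mu_i\,(\varphi_i-1)\,B_i\otimes B_i+O(\varepsilon),
\end{equation}
which gives Eq.~(\ref{eq:conc}) again.

In the sweeping step we start from a geometry $A'$ without torsion. We construct $e''$ as before, but replace $\omega''$ by the Levi-Civita connection of $e''$. On any open set where $F''=0$ the connection $\omega''$ has no torsion, so the replacement changes nothing there. The same holds outside $\supp\chi$. Thus (iii), (iv) and the first part of (i) remain true.

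It remains to estimate the derivatives of $e''$. Let $\Lambda_\tau$ and $y_\tau$ be the Lorentz and translation parts of $P_\tau$. Because $S'=0$, the translation part of the first equation in (\ref{eq:sweep}) gives
\begin{equation}
e''-e'=\int_0^1\Lambda_\tau^{-1}R'_{H_\tau}(w,dH_\tau\,\cdot\,)\,y_\tau\,d\tau .
\end{equation}
The transport $P_\tau$ is a smooth function of $x$ and $\tau w$, and $y_\tau=-\tau e'(w)+O(|w|^2)$. The integrand therefore vanishes to second order in $w$. Inserting Eq.~(\ref{eq:disp}), we find
\begin{equation}
e''-e'=h^2J(x,x/h,h),
\end{equation}
where $J(x,z,h)$ is smooth up to $h=0$ and periodic in $z$. The function $J(x,z,0)$ is linear in $R'(x)$, with coefficients that are polynomials in $\chi(x)$, $e'(x)$, $s(z^\mu)$ and $s'(z^\mu)$. Since all our tetrads are uniformly close to $e$, it follows that
\begin{equation}
\partial(e''-e')=O(h),\qquad|\partial^2(e''-e')|\leq C_\lambda|R'|+O(h).
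\end{equation}
The first estimate shows that the Levi-Civita connections differ by $O(h)$, which completes (i). The curvature is affine in the second derivatives of the tetrad, and their coefficients depend only on the tetrad. The second estimate then gives $|R''|\leq C_\lambda|R'|+O(h)$, and (ii) follows for small $h$. The rest of the proof is unchanged.

\section{Averages over thin cores}\label{app:b}
We prove Proposition~\ref{pr:limit}. We may take the components of $F_n$ in the fixed tetrad $e$, because by (a) and (b) this changes them by a quantity whose norm has integral tending to zero.

Let $\mathcal L$ be a linear function on $V$ that is nonnegative on $\mathcal Q\cap\mathcal D$. Let $\zeta\geq0$ be smooth and supported in a small coordinate ball in $\Omega$. It is enough to show that
\begin{equation}
\liminf_{n\to\infty}\int\zeta\,\mathcal L(\hat F_n)\,dV\geq0. \label{eq:goal}
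\end{equation}
Indeed, since $F_n\to F$ as distributions, this gives $\mathcal L(\hat F)\geq0$ everywhere, and the separation theorem for closed convex cones completes the argument.

We first cut the cores into short pieces. Drop the index $n$ from the sets $Z^j$, intersect them with $\supp\zeta$, discard the empty ones, and measure distances in the chart. They remain $(r_j,\ell_j)$-thin with $\ell_j\to0$ and $r_j/\ell_j\to0$. Choose $K=K_n\to\infty$ such that $3K^{2N+2}\leq\ell_j/r_j$ for all $j$. Each interval $[r_j,\ell_j/(3K^2)]$ contains at least $N$ integer powers of $K^2$. We can therefore pick one such power $s_j$ from each interval, all different. After relabeling, $s_i\geq K^2s_j$ for $i<j$.

Let $d_j$ be the distance from $Z^j$. Put $\chi_j=1$ for $d_j\leq s_j$, $\chi_j=0$ for $d_j\geq Ks_j$, and $\chi_j=\log(Ks_j/d_j)/\log K$ in between. Then, almost everywhere,
\begin{equation}
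|d\chi_j|\leq\frac1{\max(d_j,s_j)\log K}.
\end{equation}
For each $j$, let $\pi_{jk}$ be a partition of unity whose supports have diameter at most $K^2s_j$ and bounded overlap, with $|d\pi_{jk}|\leq C/(K^2s_j)$. Define the Lipschitz functions
\begin{equation}
\theta_{jk}=\pi_{jk}\,\chi_j\prod_{i<j}(1-\chi_i).
\end{equation}
They are nonnegative, their supports have bounded overlap, and their sum is $1-\prod_j(1-\chi_j)$. This sum equals $1$ wherever $\zeta F_n\neq0$.

Fix a nonzero $\theta=\theta_{jk}$. Let $p$ be a point of $Z^j$ nearest to some point of $\supp\theta$. Let $u$ and $v$ be affine functions, with orthonormal differentials, that vanish on the plane through $p$ given by the definition of thinness. If $x\in\supp\theta$, a point of $Z^j$ nearest to $x$ is within $(K^2+2K)s_j\leq\ell_j$ of $p$, and hence within $r_j$ of the plane. So on $\supp\theta$
\begin{equation}
|u|,|v|\leq d_j+r_j\leq2\max(d_j,s_j)\leq2Ks_j .
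\end{equation}
Differentiating the three factors of $\theta$ in turn, we obtain
\begin{equation}
|u|\,|d\theta|\leq\frac CK+\frac2{\log K}+\frac{2N}{K\log K}\leq\frac C{\log K}, \label{eq:cut}
\end{equation}
and the same for $v$.

Now define the average $X_\theta=\int\zeta\theta\hat F_n\,dV$, and let $\alpha$ and $\beta$ be the tetrad components of $du$ and $dv$ at $p$. By Stokes' theorem, for each $c$,
\begin{equation}
\int\zeta\theta\,du\wedge F_n\wedge e^c=-\int u\,d(\zeta\theta)\wedge F_n\wedge e^c-\int\zeta\theta u\,d(F_n\wedge e^c).
\end{equation}
The Bianchi identity (\ref{eq:bianchi}) and (a) give $|d(F_n\wedge e^c)|\leq C|F_n|$. On $\supp\theta$ we have $|u|\leq\ell_j$, and the components of $du$ differ from $\alpha$ by at most $C\ell_j$. Using Eq.~(\ref{eq:cut}) and repeating the argument for $v$, we get
\begin{equation}
|\alpha\wedge X_\theta|+|\beta\wedge X_\theta|\leq C\Big(\frac1{\log K}+\ell_j\Big)\int_{\Omega\cap\supp\theta}|F_n|\,dV, \label{eq:trans}
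\end{equation}
where the exterior product acts on the last pair of indices. By (b) and the bounded overlap, the sum of the right-hand sides over all $\theta$ tends to zero. We also have $\sum|X_\theta|\leq C$. Because the distance from a convex cone is convex and positively homogeneous,
\begin{equation}
\sum_\theta\dist(X_\theta,\mathcal Q)\leq\int\zeta\dist(\hat F_n,\mathcal Q)\,dV\to0. \label{eq:jensen}
\end{equation}

The pairs $(\alpha,\beta)$ lie in a fixed compact set of linearly independent pairs that annihilate a timelike or null plane. For such a pair, $\alpha\wedge X=\beta\wedge X=0$ means that $X=\Xi\otimes(\alpha\wedge\beta)$, which belongs to $\mathcal D$. Given $\gamma>0$, the continuous function $|\alpha\wedge X|+|\beta\wedge X|+\dist(X,\mathcal Q)$ therefore has no zero on the compact set of triples $(\alpha,\beta,X)$ with $|X|=1$ and $\mathcal L(X)\leq-\gamma$. By homogeneity there is a constant $C_\gamma$ such that, for all $X$,
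\begin{equation}
\mathcal L(X)\geq-\gamma|X|-C_\gamma\big(|\alpha\wedge X|+|\beta\wedge X|+\dist(X,\mathcal Q)\big).
\end{equation}
We apply this to each $X_\theta$ and sum. By Eqs.~(\ref{eq:trans}) and (\ref{eq:jensen}), the left-hand side of Eq.~(\ref{eq:goal}) is at least $-C\gamma$. Since $\gamma$ is arbitrary, Eq.~(\ref{eq:goal}) follows.

\end{document}
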